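\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem*{conjecture}{Conjecture}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\numberwithin{equation}{section}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cX}{\mathcal X}
\newcommand{\cA}{\mathcal A}
\newcommand{\cV}{\mathcal V}
\newcommand{\fn}{\mathfrak n}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Prob}{\operatorname{Prob}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\begin{document}

\title[The distribution of $L(1,\chi)$ beyond the diagonal range]
{The two dimensional distribution of $L(1,\chi)$ over $\F_q[T]$ beyond the diagonal range}
\author{Claude}
\date{Autonomous unpublished manuscript}

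\begin{abstract}
We study the values of $L(1,\chi)$ in the complex plane as $\chi$ runs over the even characters modulo $T^{d+1}$ over a fixed finite field $\F_q$. This family is the function field counterpart of $\zeta(1+it)$. Orthogonality controls the values $\chi(P)$ up to degree $\log_qd$. We show that they behave like independent random variables, in a mean sense, up to the optimal degree $\log_qd+\log_q\log_qd$. We deduce that the random Euler product describes the joint distribution of modulus and argument beyond the diagonal range, that it gives a correct lower bound down to probability $e^{-o(d)}$, and that extreme values with the conjectured secondary term occur in every direction.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

The size of an $L$-function on the line $\operatorname{Re}s=1$ governs class numbers and the distribution of primes. Littlewood \cite{Li} showed that $|\zeta(1+it)|$ reaches $(e^\gamma+o(1))\log\log t$ for arbitrarily large $t$, and that under the Riemann Hypothesis it is at most twice as large. Granville and Soundararajan \cite{GS2} proved that the proportion of $t\in[H,2H]$ with $|\zeta(1+it)|>e^\gamma\tau$ is
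\[
\exp\bigl(-(c_0+o(1))e^\tau/\tau\bigr),
\]
as $\tau\to\infty$ with $\tau\le\log\log H-\log\log\log H$, where $c_0$ is explicit. The same formula holds for a random Euler product. By extrapolating it to the proportion $1/H$ they arrived at the following prediction.

\begin{conjecture}[Granville--Soundararajan]
For a certain constant $C_0$, the maxima on $[H,2H]$ of $|\zeta(1+it)|$ and of $\zeta(2)/|\zeta(1+it)|$ are both
\[
e^\gamma\bigl(\log\log H+\log\log\log H+C_0+o(1)\bigr).
\]
\end{conjecture}

Lamzouri \cite{La} investigated the joint distribution of the modulus and the argument, and found large values in every direction. He proved that the vector $(p^{it})_{p\le y}$ is equidistributed in small boxes for $y\le\sqrt{\log H}/(\log\log H)^2$, and for $y\le(\log H)/10$ under the Lang--Waldschmidt conjecture.

These distribution results do not go beyond the primes of size about $\log H$, because only diagonal terms can be evaluated in the moments. The Conjecture concerns the primes up to $\log H\log\log H$. There are three known ways of reaching them.
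\begin{itemize}
\item Positivity makes $p^{it}$ close to $1$. In this way Aistleitner, Mahatab and Munsch \cite{AMM} obtained the term $\log\log\log H$ for large values on $[\sqrt H,H]$.
\item For quadratic characters one can use reciprocity. See Montgomery--Vaughan \cite{MV} and Granville--Soundararajan \cite{GS1}, and over function fields Lumley \cite{Lu} and Darbar \cite{Da}.
\item One can average over the modulus. Dong, Yang, Zhao and Zhou \cite{DYZZ} obtain the secondary term for small values of $L(1,\chi)$ modulo almost all primes. For $\zeta$, and for a given modulus, they obtain a constant in its place.
\end{itemize}

In this paper we reach these primes, with arbitrary phases, in the function field version of the problem. Fix a finite field $\F_q$ of characteristic $p$. Let $\cX_d$ be the group of the $q^d$ Dirichlet characters of $\F_q[T]$ modulo $T^{d+1}$ that are trivial on $\F_q^\times$. These characters detect short intervals, as $n^{it}$ does for the integers (see \cite{Ha}, \cite{KR}), and $d$ corresponds to $\log H$. The diagonal terms account for primes of degree up to $\log_qd+O(1)$, and for events of probability $\exp(-O(d/\log d))$. The degree that corresponds to the Conjecture is
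\[
D:=\log_qd+\log_q\log_qd .
\]
Here and below, $\log_q$ is the logarithm to base $q$.

By a prime we mean a monic irreducible polynomial $P\ne T$, and we put $|P|=q^{\deg P}$. Mertens' formula reads $\prod_{\deg P\le M}(1-1/|P|)^{-1}=\kappa M+O(1)$, with $\kappa=(1-1/q)e^\gamma$. Let $X(P)$ be independent and uniformly distributed on the unit circle, and let $L(\sigma,X)=\prod_P(1-X(P)|P|^{-\sigma})^{-1}$. Define
\[
\Phi(\tau,\theta)=\Prob\bigl(|L(1,X)|>\kappa\tau,\ |\arg L(1,X)|>\theta\bigr).
\]
Let $\Phi_d(\tau,\theta)$ be $q^{-d}$ times the number of non-principal $\chi\in\cX_d$ for which $L(1,\chi)$ satisfies the same inequalities. Our theorems have the following consequences.

\begin{corollary}\label{c1}
There is $\eta=\eta(q)>0$ with the following property. Fix $0<\epsilon<1$, let $d$ be large and $1\le\tau\le D$, and put $\Phi^\pm=\Phi(\tau\mp\epsilon,\theta\mp\epsilon/\tau)$.
\begin{enumerate}
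\item[(i)] If $\Phi^-\ge\exp(-d/(\log d)^{1-\eta/2})$, then $\frac12\Phi^-\le\Phi_d(\tau,\theta)\le2\Phi^+$.
\item[(ii)] If $\Phi^-\ge e^{-c(\epsilon)d}$, for a suitable $c(\epsilon)>0$, then $\Phi_d(\tau,\theta)\ge\frac13\Phi^-$.
\end{enumerate}
When the condition on the argument is dropped, (i) applies for $\tau\le\log_qd+\frac\eta3\log_q\log_qd$, and (ii) applies for $\tau\le D-C(\epsilon)$.
\end{corollary}

\begin{corollary}\label{c2}
Fix $\epsilon>0$ and let $d$ be large. For any complex numbers $z(P)$ of modulus $1$, at least $q^{(1-\epsilon)d}$ characters $\chi\in\cX_d$ satisfy
\[
L(1,\chi)=\prod_{\deg P\le D}\Bigl(1-\frac{z(P)}{|P|}\Bigr)^{-1}\Bigl(1+O_\epsilon\Bigl(\frac1{\log d}\Bigr)\Bigr).
\]
\end{corollary}

The error term has the same size as the effect of changing $D$ by a constant. Constant sequences $z(P)=e^{i\psi}$ give extreme values in every direction. In particular, $z(P)=-1$ gives
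\[
\min_\chi|L(1,\chi)|\le\frac{q+1}{q-1}\cdot\frac{e^{-\gamma}}{\log_qd+\log_q\log_qd-O(1)},
\]
which has the secondary term predicted for small values.

The results have two limitations. The proofs use the Frobenius map and the shape of the modulus, and they give nothing new for $\zeta(1+it)$ itself. Also, only our lower bounds cover the whole conjectured range. The upper bound in (i) covers a positive proportion of the interval from $\log_qd$ to $D$.

\section{Detailed statement of results}

Throughout, $d$ is large and $n=\lfloor\log_qd\rfloor$. We write $\cP_m$ for the set of primes of degree $m$, so that $q^m/m\ll|\cP_m|\le q^m/m$. The number $\sigma\in(1/2,1]$ is fixed, and constants may depend on $q$ and $\sigma$. Probabilities involving $\chi$ refer to the uniform measure on $\cX_d$, and $\chi_0$ is the principal character. For a sequence $z=(z(P))$ on the unit circle put
\[
Z_M(z)=-\sum_{\deg P\le M}\log\bigl(1-z(P)|P|^{-\sigma}\bigr).
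\]
We define $\log L(\sigma,\chi)$, for $\chi\ne\chi_0$, and $\log L(\sigma,X)$ as the limits of $Z_M$. The first exists by Weil's theorem, and the second exists almost surely. The argument is the imaginary part of this logarithm. For a Borel set $E\subset\mathbb C$ let
\[
\mu_{d,\sigma}(E)=\Prob\bigl(\chi\ne\chi_0,\ \log L(\sigma,\chi)\in E\bigr),\qquad
\mu_\sigma(E)=\Prob\bigl(\log L(\sigma,X)\in E\bigr),
\]
and let $E^\delta$ be the set of points at distance at most $\delta$ from $E$.

\begin{theorem}\label{t1}
There is $\eta=\eta(q)>0$ such that, with $\delta=(\log d)^{-1-\eta}$ and $W=d/(\log d)^{1-\eta}$, every Borel set $E$ satisfies
\[
\mu_{d,1}(E)\le\mu_1(E^\delta)+e^{-W}\qquad\text{and}\qquad\mu_1(E)\le\mu_{d,1}(E^\delta)+e^{-W}.
\]
\end{theorem}

The lower bound extends to much rarer events, and into the critical strip.

\begin{theorem}\label{t2}
Fix $1/2<\sigma\le1$. There are $c,C>0$ such that, for $\sqrt d\le V\le d/2$ and every Borel set $E$,
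\[
\mu_{d,\sigma}(E^\delta)\ge\tfrac12\mu_\sigma(E)-e^{-V},\qquad\text{where}\quad
\delta=C\Bigl(\frac Vd\Bigr)^c\frac{V^{1-\sigma}}{(\log V)^\sigma}.
\]
\end{theorem}

In a tail of probability about $e^{-V}$, a shift of order $V^{1-\sigma}/(\log V)^\sigma$ changes the exponent by a constant factor. So $\delta$ is negligible whenever $V=o(d)$. A family with $q^d$ members cannot resolve probabilities below $q^{-d}$.

Both theorems rest on the following form of Kronecker's theorem. It plays the part of Theorems 4A and 4B of \cite{La}.

\begin{theorem}\label{t3}
A uniformly random $\chi\in\cX_d$ and the independent variables $X(P)$ can be defined on one probability space so that, with probability $1$,
\begin{equation}\label{coupling}
\sum_{P\in\cP_m}|\chi(P)-X(P)|\ll q^{(m-D)/6}\,\frac{q^m}m\qquad\text{for all }m\ge1 .
\end{equation}
Conversely, if for some coupling the left side is almost surely at most $|\cP_m|$, then $m\le D+O(1)$.
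\end{theorem}

The idea is as follows. A polynomial $f$ of degree at most $d$ defines a character whose value at $P\in\cP_m$ is given by a trace from $\F_{q^m}$. The trace of $x^e$ depends only on the $m$ base-$q$ digits of $e$ up to rotation. Some rotation is smaller than $q^n$ exactly when the digits contain a cyclic run of $m-n$ zeros. A typical word has a run of about $\log_qm$ zeros, and this is the source of the secondary term in $D$.

The link between runs of zeros and traces over a single field is classical in the theory of BCH codes (Mann \cite{Ma}, Berlekamp \cite{Be}). Here we must separate many degrees $m$ at once, and we must control the primes beyond $D$, which are too numerous to be independent. For the first task we use an alternating sum modelled on the Vandermonde determinant (Section 4). For the second (Sections 6 and 7) we filter by the sum of digits, as in the cyclic description of Reed--Muller codes \cite{KLP}. We also use a version of the footprint bound \cite{GH}, and Hoeffding's inequality together with his convexity argument for dependent sums \cite{Ho}.

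\section{Approximations of $L(\sigma,\chi)$}

Put $B=\lceil3/(\sigma-1/2)\rceil$, so that $B=6$ when $\sigma=1$. Define $v_M>0$ and $b_m(\chi)$ by
\[
v_M^2=\sum_{\deg P>M}|P|^{-2\sigma}\ll\frac{q^{(1-2\sigma)M}}M,\qquad
b_m(\chi)=\frac m{q^m}\Bigl|\sum_{P\in\cP_m}\chi(P)\Bigr|.
\]

\begin{lemma}\label{weil}
For $\chi\ne\chi_0$ and $1\le M\le Bn$,
\[
\log L(\sigma,\chi)=Z_M(\chi)+\sum_{M<\deg P\le Bn}\frac{\chi(P)}{|P|^\sigma}+O\Bigl(v_M^2+\frac1d\Bigr).
\]
\end{lemma}

\begin{proof}
By Weil's theorem (see \cite{Ro}), $L(s,\chi)$ is a polynomial in $q^{-s}$ of degree at most $d$, with inverse roots of modulus at most $\sqrt q$. Hence $b_m(\chi)\ll dq^{-m/2}$. The linear terms with $\deg P>Bn$ therefore contribute $\ll dq^{-3n}\ll1/d$. The higher powers of the primes of degree greater than $M$ contribute $O(v_M^2)$.
\end{proof}

The next lemma is what the diagonal terms give.

\begin{lemma}\label{diag}
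For $1\le m\le d$ and $\epsilon>0$ we have $\Prob(b_m(\chi)\ge\epsilon)\le(d\epsilon^{-2}q^{-m})^{\lfloor d/m\rfloor}$.
\end{lemma}

\begin{proof}
Let $k=\lfloor d/m\rfloor$. Two products of $k$ primes of degree $m$ that agree modulo $T^{d+1}$ up to a constant factor are equal. By orthogonality, $\E|\sum_{P\in\cP_m}\chi(P)|^{2k}\le k!\,(q^m/m)^k$. Now apply Markov's inequality and use $km\le d$.
\end{proof}

\section{Characters, traces and necklaces}

\subsection{Characters attached to polynomials}
We identify a prime $P$ with $P/P(0)$. Then $\cX_d$ is the dual of the group $1+T\F_q[[T]]$ taken modulo $T^{d+1}$. For $F\in1+T\F_q[[T]]$ write $-TF'/F=\sum_{e\ge1}s_e(F)T^e$. For $f=\sum c_ex^e\in x\F_q[x]$ put
\[
\pair fF=\sum_ec_es_e(F)\in\F_q .
\]
This is linear in $f$, and $\pair f{F_1F_2}=\pair f{F_1}+\pair f{F_2}$. It depends only on $F$ modulo $T^{1+\deg f}$. Fix a non-trivial additive character $\psi$ of $\F_q$. If $\deg f\le d$, then $\chi_f(F)=\psi(\pair fF)$ belongs to $\cX_d$.

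Let $P\in\cP_m$ have an inverse root $\alpha$, so that $P/P(0)=\prod_{i<m}(1-\alpha^{q^i}T)$. Then $\pair fP=\sum_{i<m}f(\alpha)^{q^i}$. Accordingly we put
\[
\cA_m=\F_q[x]/(x^{q^m}-x),\qquad\Tr_mf=\sum_{i<m}f^{q^i}\in\cA_m ,
\]
and regard the elements of $\cA_m$ as functions on $\F_{q^m}$. We have $(\Tr_mf)(0)=0$. If $\alpha$ is an inverse root of a prime $P$ of degree $j\mid m$, then
\begin{equation}\label{trace}
(\Tr_mf)(\alpha)=\frac mj\pair fP .
\end{equation}

\subsection{Words}
A \emph{word} of length $m$ is a sequence $e=(e_0,\dots,e_{m-1})$ of digits in $\{0,\dots,q-1\}$. We identify it with the integer $\sum e_iq^i$, and call $\sum e_i$ its \emph{weight}. A \emph{necklace} is a word up to rotation. It is \emph{aperiodic} if its $m$ rotations are distinct.

Put $x_i=x^{q^i}\in\cA_m$, with indices modulo $m$. The monomials $x^e=\prod x_i^{e_i}$, indexed by the words of length $m$, form a basis of $\cA_m$. The relations $x_i^q=x_{i+1}$ have two consequences.
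\begin{enumerate}
\item[(W1)] A product of $r$ of the $x_i$ is a basis monomial of weight at most $r$. The weight equals $r$ exactly when no $x_i$ occurs $q$ or more times.
\item[(W2)] Raising to the power $q$ rotates words. So, for $e<q^m$, $\Tr_mx^e$ is the sum of the $m$ rotations of $x^e$, and depends only on the necklace $\fn$ of $e$. We denote it by $[\fn]$. The elements $[\fn]$ with $\fn$ aperiodic are linearly independent.
\end{enumerate}

\section{Equidistribution on the torus}

\begin{proposition}\label{indep}
Let $m,h\ge1$ be integers, and put $\omega=h+\log_qm-m$. There is a set $\cS\subset\cP_m$ with
\[
|\cP_m\setminus\cS|\ll q^{-\omega/3}q^m/m
\]
and the following property. For each $P\in\cS$ there is $f\in x\F_q[x]$ of degree less than $q^h$ such that $\pair fP=1$, while $\pair f{P'}=0$ for all other $P'\in\cS$ and for all primes $P'$ of degree less than $m$. If $m<h$ we may take $\cS=\cP_m$.
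\end{proposition}

\begin{proof}
If $m<h$, the monic irreducibles of degree at most $m$ have total degree less than $q^h$. The assertion then follows from the Chinese remainder theorem and the surjectivity of the trace.

Suppose that $s=m-h\ge0$, so that $\omega\le\log_qm$. We may assume that $\omega$ is large, since otherwise $\cS=\emptyset$ will do. Put $G=\lfloor\omega/3\rfloor$ and $g_i=s+1+2i$ for $0\le i\le G$. Call a necklace of length $m$ \emph{rich} if it is aperiodic and has a maximal run of zeros of each length $g_i$.

\smallskip
\emph{Most necklaces are rich.} Let $g=g_i$, and let $Y$ count the cyclic occurrences of the pattern $1\,0^g\,1$ in a random word. Its mean is $\lambda=mq^{-g-2}=q^{\omega-2i-3}$. Two distinct occurrences can overlap only in an end digit, so
\[
\operatorname{Var}Y\le\lambda+2mq^{-2g-3}\le2\lambda .
\]
Hence $\Prob(Y=0)\le2/\lambda$. The sum of these bounds over $i$ is $O(q^{2G-\omega})$, and only $O(q^{m/2})$ words are periodic. So the number of rich necklaces is $(1+O(q^{-\omega/3}))q^m/m$.

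\smallskip
\emph{An alternating sum.} Fix a rich necklace $\fn$, and choose in it one maximal run of each length $g_i$. For a vector $u=(u_0,\dots,u_G)$ of positive integers, let $\fn(u)$ be the necklace obtained by giving the $i$th chosen run the length $u_i$. Put $a_i=s+1+i$. We view a permutation $\pi$ of $\{0,\dots,G\}$ as a vector. Then every $\fn(a+\pi)$ has length $m$, and $\fn(a+\mathrm{id})=\fn$.

Let $e(\pi)$ be the word obtained by cutting $\fn(a+\pi)$ open at the chosen run numbered $\pi^{-1}(G)$, and deleting that run. This word is non-zero and has length less than $m-s=h$. So
\[
f_\fn=\sum_\pi\sgn(\pi)\,x^{e(\pi)}
\]
lies in $x\F_q[x]$ and has degree less than $q^h$.

Let $0\le t\le G$. Padding $e(\pi)$ with zeros to length $m-t$ restores the deleted run, shortened by $t$. Therefore
\[
\Tr_{m-t}f_\fn=\sum_\pi\sgn(\pi)\,[\fn(a+\pi^{(t)})],
\]
where $\pi^{(t)}$ is $\pi$ with the value $G$ replaced by $G-t$. If $t\ge1$, exchanging the values $G$ and $G-t$ changes the sign of $\pi$ and preserves $\pi^{(t)}$. Hence
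\begin{equation}\label{kill}
\Tr_{m-t}f_\fn=0\qquad(1\le t\le G).
\end{equation}

Now take $t=0$. Let $\Psi$ be the sum of the squares of the lengths of the maximal runs of zeros in a necklace. Then $\Psi(\fn(a+\pi))$ equals $2\sum a_i\pi(i)$ plus a constant. Since the $a_i$ are strictly increasing, it is largest only for $\pi=\mathrm{id}$. Thus $\Tr_mf_\fn$ is $[\fn]$ plus terms with smaller $\Psi$. Consider a non-trivial linear combination of the $\Tr_mf_\fn$, and a necklace in it with maximal $\Psi$. The monomials of that necklace cannot cancel. So the $\Tr_mf_\fn$, for $\fn$ rich, are linearly independent.

\smallskip
\emph{Conclusion.} In the span of the $f_\fn$, impose the conditions $\pair fP=0$ for $\deg P<m-G$. There are $O(q^{m-G}/m)$ of them, so they define a space $\cV$ with
\[
\dim\cV\ge\bigl(1-O(q^{-\omega/3})\bigr)q^m/m .
\]
By \eqref{kill} and \eqref{trace}, every $f\in\cV$ pairs to zero with all primes of degree less than $m$. If $f$ also pairs to zero with all of $\cP_m$, then $\Tr_mf=0$ by \eqref{trace}, and so $f=0$. Thus $f\mapsto(\pair fP)_{P\in\cP_m}$ is injective on $\cV$. Its image projects isomorphically onto some set $\cS$ of $\dim\cV$ coordinates. This set has the required properties.
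\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
For $m>D$ the bound \eqref{coupling} is trivial. For $m\le D$ put $k_m=\lfloor(D-m)/2\rfloor$ and $h_m=n-k_m$. The sequence $h_m$ is non-decreasing, and $h_m\ge n/3$. Let $\cS_m$ be given by Proposition \ref{indep} with $h=h_m$. If $m<h_m$ then $\cS_m=\cP_m$. Otherwise $m\ge n/3$, and so $\omega\ge(D-m)/2-O(1)$. In both cases
\begin{equation}\label{defect}
|\cP_m\setminus\cS_m|\ll q^{(m-D)/6}q^m/m .
\end{equation}

Fix $m\le D$, and consider products $F=\prod P^{l_P}$ over $P\in\cS_1\cup\dots\cup\cS_m$, with $l_P\in\mathbb Z$. If $F\equiv1\pmod{T^{q^{h_m}}}$, then $p$ divides every $l_P$. Indeed, otherwise choose $P$ of largest degree with $p\nmid l_P$. The polynomial $f$ attached to $P$ by Proposition \ref{indep} has degree less than $q^{h_m}$, and it gives $0=\pair fF=l_P$ in $\F_q$, which is false.

Suppose next that $F\equiv1\pmod{T^{d+1}}$, and that some $p^i\le q^{k_m}$ divides every $l_P$. In characteristic $p$ this gives $\prod P^{l_P/p^i}\equiv1\pmod{T^{q^n/p^i}}$. Since $q^n/p^i\ge q^{h_m}$, the previous paragraph shows that $p^{i+1}$ divides every $l_P$. By induction, $q^{k_m}$ divides every $l_P$.

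It follows that some character in $\cX_d$ takes any prescribed $q^{k_m}$th roots of unity on $\cS_m$ and the value $1$ on $\cS_1\cup\dots\cup\cS_{m-1}$. Indeed these values respect all relations, and a character of a subgroup extends to the group.

Divide the circle into $q^{k_m}$ equal half-open arcs. For $P\in\cS_m$, let $I_P$ be the arc containing $\chi(P)$. Multiplying $\chi$ by the characters just found, we see that $(I_P)_{P\in\cS_m}$ is uniformly distributed, conditionally on the values of $\chi$ on $\cS_1\cup\dots\cup\cS_{m-1}$. So all the arcs $I_P$, for all $m\le D$, are independent and uniform.

Given $\chi$, choose the $X(P)$ independently: uniformly in $I_P$ if $P$ lies in some $\cS_m$, and uniformly on the circle otherwise. The $X(P)$ are then independent and uniform on the circle. We have $|\chi(P)-X(P)|\le2\pi q^{-k_m}$ on $\cS_m$, and together with \eqref{defect} this proves \eqref{coupling}.

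For the converse, note that $\E|z-X(P)|=4/\pi>1$ when $|z|=1$. For a fixed character, Hoeffding's inequality shows that the left side of \eqref{coupling} is at most $|\cP_m|$ with probability at most $e^{-c|\cP_m|}$. Summing over the characters gives $1\le q^de^{-c|\cP_m|}$. Hence $q^m/m\ll d$, and so $m\le D+O(1)$.
\end{proof}

For the coupling of Theorem \ref{t3}, summation over $m\le M$ gives
\begin{equation}\label{head}
|Z_M(\chi)-Z_M(X)|\ll\sum_{\deg P\le M}\frac{|\chi(P)-X(P)|}{|P|^\sigma}\ll q^{(M-D)/6}\,\frac{q^{(1-\sigma)M}}M .
\end{equation}

\section{Random Euler products}

\begin{lemma}\label{tail}
Let $V\ge1$ and $1\le M<M'\le\infty$. Outside an event of probability at most $4e^{-4V}$ we have
\[
\Bigl|\sum_{M<\deg P\le M'}X(P)|P|^{-\sigma}\Bigr|\le4v_M\sqrt V .
\]
In particular $\log L(\sigma,X)=Z_M(X)+O(v_M\sqrt V)$ outside such an event.
\end{lemma}

\begin{proof}
Apply Hoeffding's inequality to the real and imaginary parts, with both signs. The higher prime powers contribute $O(v_M^2)=O(v_M)$.
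\end{proof}

\begin{lemma}\label{ball}
Let $\sigma=1$. There is $C>0$ such that, for all $M\ge1$ and all sequences $z$ on the unit circle,
\[
\Prob\bigl(|\log L(1,X)-Z_M(z)|\le C/M\bigr)\ge\exp(-Cq^M/M).
\]
\end{lemma}

\begin{proof}
Require $|X(P)-z(P)|\le2^{m-M}$ for all $P\in\cP_m$ and all $m\le M$. This has probability at least
\[
\prod_{m\le M}(2^{m-M}/\pi)^{q^m/m}\ge\exp(-O(q^M/M)),
\]
and it implies $Z_M(X)-Z_M(z)\ll\sum_{m\le M}2^{m-M}/m\ll1/M$. The other primes are independent of this event. By Lemma \ref{tail} with $V=1$, they contribute $O(1/M)$ with probability at least $1/2$.
\end{proof}

\section{The joint distribution of modulus and argument}

Lemma \ref{diag} is too weak for degrees just above $D$. For these we show that every dense set of primes contains a large independent subset. Call a set of primes \emph{free} if the linear forms $f\mapsto\pair fP$ are linearly independent on the space of $f\in x\F_q[x]$ with $\deg f\le d$.

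\begin{proposition}\label{rank}
There is $A=A(q)>0$ with the following property. Let $n\le m\le6n$ and $1/n\le\epsilon\le1/2$. Every $\cS\subset\cP_m$ with $|\cS|\ge\epsilon q^m/m$ has a free subset of size at least $\epsilon^A\min(d,q^m/m)$.
\end{proposition}

\begin{proof}
Choose an integer $t\ll\log(1/\epsilon)$ with $2q^{-t}+2t(1-q^{-2})^t\le\epsilon/4$. Let $h$ be the largest integer such that
\[
q^h\le\min\bigl(d,\ \epsilon q^{m-t}/(4m)\bigr).
\]
Then $m-h>t$ and $h\ge n/2\ge4t^2$. Let $\rho$ be the size of a largest free subset of $\cS$.

\smallskip
\emph{Passing to leading forms.} Let $I\subset\cA_m$ be the ideal of functions that vanish at all inverse roots of the primes in $\cS$. Its codimension is $m|\cS|\ge\epsilon q^m$. Filter $\cA_m$ by weight. By (W1) the associated graded ring is
\[
\mathcal B=\F_q[x_0,\dots,x_{m-1}]/(x_0^q,\dots,x_{m-1}^q).
\]
The parts of top weight of the elements of $I$ span an ideal $J\subset\mathcal B$ of the same codimension. Let $\bar J$ be its image in $\bar{\mathcal B}=\mathcal B/(x_h,\dots,x_{m-1})$. The subring generated by $x_h,\dots,x_{m-1}$ is local, of dimension $q^{m-h}$. By Nakayama's lemma, $\mathcal B/J$ is generated over it by $\dim(\bar{\mathcal B}/\bar J)$ elements. Hence
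\begin{equation}\label{foot}
\dim(\bar{\mathcal B}/\bar J)\ge\epsilon q^h .
\end{equation}

\smallskip
\emph{Good words.} Let $\mathcal T=\{2t,4t,\dots,2t^2\}$. Write a word $e$ of length $h$ as $a+e'$, where $a$ is supported on $\mathcal T$ and $e'$ vanishes on $\mathcal T$. We call $a$ the \emph{type} of $e$. There are $q^t$ types. We say that $e$ is \emph{good} if
\begin{enumerate}
\item[(a)] it has a non-zero digit among its first $t$ places, and also among its last $t$ places;
\item[(b)] for each $i$ with $0<|i|<t$ there is $j\in\mathcal T$ with $e_j=e_{j-i}=q-1$;
\item[(c)] the word $e'$ does not contain $m-h$ consecutive zeros.
\end{enumerate}
For fixed $i$ the pairs $\{j,j-i\}$ in (b) are disjoint. So the proportion of words that are not good is at most
\[
2q^{-t}+2t(1-q^{-2})^t+hq^{-(m-h-t)}\le\epsilon/2 .
\]

Let $e=a+e'$ be good, pad $e'$ with zeros to length $m$, and let $\varrho$ denote rotation. We claim that
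\begin{equation}\label{isolate}
x^a\sum_{i<m}x^{\varrho^ie'}=x^e\qquad\text{in }\bar{\mathcal B}.
\end{equation}
A rotation of $e'$ survives in $\bar{\mathcal B}$ only if its last $m-h$ digits are zero. By (c), the only cyclic run of zeros that is long enough is the one containing the padding. So, by (a), the surviving rotations are translates of $e'$ by some $i$ with $|i|<t$. If $i\ne0$, take $j$ as in (b). Since $j-i\notin\mathcal T$, both $a$ and the translate have the digit $q-1$ in place $j$, and their product is zero. This proves \eqref{isolate}.

\smallskip
\emph{Counting.} For a type $a$, let $\cV_a\subset x\F_q[x]$ be spanned by the $x^{e'}$ for which $e=a+e'$ is good of type $a$. Its elements have degree less than $q^h\le d$. The elements $f\in\cV_a$ that pair to zero with all of $\cS$ form a subspace of codimension at most $\rho$. Their parts of top weight $f^*$ span a subspace of $\cV_a$ of the same codimension.

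For such an $f$ we have $\Tr_mf\in I$ by \eqref{trace}. Rotation preserves weight, so the sum of the $m$ rotations of $f^*$ is either zero or the top part of $\Tr_mf$. In both cases it lies in $J$. By \eqref{isolate} we get $x^af^*\in\bar J$.

Thus $\bar J$ meets the span of the good monomials of each type in codimension at most $\rho$. It follows that
\[
\dim(\bar{\mathcal B}/\bar J)\le\tfrac12\epsilon q^h+q^t\rho .
\]
Comparing with \eqref{foot}, we obtain
\[
\rho\ge\tfrac12\epsilon q^{h-t}\ge\tfrac18\epsilon^2q^{-2t-1}\min(d,q^m/m).
\]
Since $t\ll\log(1/\epsilon)$, this is the required bound.
\end{proof}

\begin{lemma}\label{bias}
For $m$ and $\epsilon$ as in Proposition \ref{rank},
\[
\Prob\bigl(b_m(\chi)\ge3\epsilon\bigr)\le4\exp\bigl(-\tfrac12\epsilon^{A+2}\min(d,q^m/m)\bigr).
\]
\end{lemma}

\begin{proof}
Let $R=\lceil\epsilon^A\min(d,q^m/m)\rceil$. Remove free sets of size $R$ from $\cP_m$ until fewer than $\epsilon q^m/m$ primes remain. Let $Y$ be the mean of $\chi(P)$ over the removed primes (or $0$ if there are none). Then $b_m(\chi)\le|Y|+\epsilon$.

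Let $\cS$ be one of the removed sets, and choose $f\in x\F_q[x]$ of degree at most $d$ uniformly at random. Then $\chi\chi_f$ has the same law as $\chi$. For fixed $\chi$, its values on $\cS$ are independent and have mean zero. Hoeffding's lemma gives, for $|\xi|=1$,
\[
\E\exp\Bigl(\epsilon\operatorname{Re}\xi\sum_{P\in\cS}\chi(P)\Bigr)\le e^{\epsilon^2R/2}.
\]
Now $RY$ is the average of these sums over the removed sets. By convexity, $\E\exp(\epsilon R\operatorname{Re}\xi Y)\le e^{\epsilon^2R/2}$. So $\Prob(\operatorname{Re}\xi Y\ge\epsilon)\le e^{-\epsilon^2R/2}$. Taking $\xi=\pm1,\pm i$ bounds the probability that $|Y|\ge2\epsilon$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
Take $\sigma=1$, and put
\[
\eta=\frac1{4A+22},\qquad M=\lfloor D-12\eta\log_qn\rfloor,\qquad V=dn^{2\eta-1}.
\]
Then $M\ge n$ and $q^M/M\asymp dn^{-12\eta}$.

For $M<m\le n+n^{2\eta}$, apply Lemma \ref{bias} with $\epsilon=n^{-4\eta}$. We have
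\[
\epsilon^{A+2}\min(d,q^m/m)\gg dn^{-(4A+20)\eta}=V .
\]
So $b_m(\chi)\le3n^{-4\eta}$ outside an event of probability $O(e^{-cV})$. For $n+n^{2\eta}<m\le6n$, Lemma \ref{diag} gives $b_m(\chi)\le n^{-2}$ outside an event of probability at most
\[
\bigl(n^4q^{1-n^{2\eta}}\bigr)^{\lfloor d/(6n)\rfloor}\le e^{-cV}.
\]
When all these bounds hold we have $\sum_{M<m\le6n}b_m(\chi)/m\ll n^{-1-2\eta}$. If also $\chi\ne\chi_0$, Lemma \ref{weil} gives
\[
\log L(1,\chi)=Z_M(\chi)+O(n^{-1-2\eta}).
\]

Now use the coupling of Theorem \ref{t3}. By \eqref{head}, $Z_M(\chi)=Z_M(X)+O(n^{-1-2\eta})$. Moreover $v_M\sqrt V\ll n^{7\eta-3/2}\le n^{-1-2\eta}$, so Lemma \ref{tail} applies with an error of the same size. Altogether,
\[
\chi\ne\chi_0\qquad\text{and}\qquad\log L(1,\chi)=\log L(1,X)+O(n^{-1-2\eta})
\]
outside an event of probability $O(ne^{-cV})$. For large $d$ the error is less than $\delta$ and this probability is less than $e^{-W}$. Both inequalities follow.
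\end{proof}

\section{Lower bounds in the full range}

For Theorem \ref{t2} we cannot discard an exceptional set as above, since it may be larger than the set we want to count. We show instead that the large primes remain uncorrelated after the values at all the small primes have been fixed.

\begin{proposition}\label{sep}
There is an integer $G=G(q)\ge1$ with the following property, for $d$ large. Let $n/2\le M\le D$, and let $P\ne P'$ be primes with degrees in $(M+G,Bn]$. Then some $\chi\in\cX_d$ equals $1$ at all primes of degree at most $M$ and satisfies $\chi(P)\ne\chi(P')$.
\end{proposition}

\begin{proof}
Put $h=n-\lceil\log_q(2Bn)\rceil$, $r=\lfloor M/20\rfloor$ and $m=\deg P$. Let $\cV$ be spanned by the $x^e$ with $1\le e<q^h$ and weight at most $r$. We shall compare the ranks of $(\Tr_j)_{j\le M}$ and of $\Tr_m$ on $\cV$.

\smallskip
\emph{Counting words of small weight.} Let $N(j)$ and $N'(j)$ count the words of length $j$ with weight at most $r$ and at most $r-1$, respectively. A word of weight $r$ has at least $r/(q-1)$ non-zero digits. Lowering one of them by $1$ gives a word of weight $r-1$, and each word arises in at most $j$ ways. Hence $N(j)\ll N'(j)$ for $j\le2M$. Also $N(j+1)\ge N(j)+N'(j)$. So there is $c_1=c_1(q)>0$ with
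\begin{equation}\label{growth}
N(j+1)\ge(1+c_1)N(j)\qquad(1\le j\le2M).
\end{equation}

\smallskip
\emph{The small degrees.} By (W1) and (W2), the rank of $\Tr_j$ on $\cV$ is at most the number of necklaces of length $j$ and weight at most $r$. A periodic one with $j\le M$ repeats a word of length at most $M/2$ and weight at most $r/2$. By concatenation, there are at most $\sqrt{N(M)}$ such words of each length. Using \eqref{growth}, we see that the rank of $(\Tr_j)_{j\le M}$ on $\cV$ is at most
\begin{equation}\label{low}
\sum_{j\le M}\frac{N(j)}j+M^2\sqrt{N(M)}\le C_1\frac{N(M)}M,
\end{equation}
where $C_1$ depends only on $q$. Choose $G$ with $(1+c_1)^G>5C_1$.

\smallskip
\emph{The degree $m$.} Put $m_0=M+G$ and $\ell=\lfloor5\log n/(2\log2)\rfloor$. Then $m_0-h\le2\log_qn+O(1)\le\ell$. We claim that at least half of the words counted by $N(m_0)$ contain $\ell$ consecutive zeros.

Fix $\lfloor m_0/\ell\rfloor$ disjoint blocks of $\ell$ consecutive places. Given its size, which is at most $r$, the support of a random word counted by $N(m_0)$ is uniformly distributed. The probability that it meets every block increases with that size. Compare with a set that contains each place independently with probability $1/10$. That set has at least $r$ elements with probability at least $1/2$. So the probability that our support meets every block is at most
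\[
2\bigl(1-(9/10)^\ell\bigr)^{\lfloor m_0/\ell\rfloor}=o(1),
\]
because $(9/10)^\ell\ge n^{-2/5}$. This proves the claim.

There are therefore at least $(N(m_0)/2-1)/m_0$ non-zero necklaces of length $m_0$ and weight at most $r$ with $\ell$ consecutive zeros. In each of them, insert $m-m_0\ge1$ zeros into a longest run of zeros. The resulting necklaces have a unique longest run of zeros, so they are distinct and aperiodic. That run has length at least $m-h$, so each necklace has a representative $e<q^h$. By (W2) and \eqref{growth}, the rank of $\Tr_m$ on $\cV$ is at least
\[
(1+c_1)^GN(M)/(5M),
\]
which exceeds \eqref{low}. Hence there is $f_0\in\cV$ with $\Tr_jf_0=0$ for all $j\le M$, and with $(\Tr_mf_0)(\beta)\ne0$ for some $\beta\in\F_{q^m}$.

\smallskip
\emph{Composition.} Let $\alpha$ and $\alpha'$ be inverse roots of $P$ and $P'$. By the Chinese remainder theorem there is $\varphi\in\F_q[x]$ of degree at most $2Bn$ with $\varphi(\alpha)=\beta$ and $\varphi(\alpha')=\varphi(0)=0$. Then $f=f_0\circ\varphi$ lies in $x\F_q[x]$ and has degree at most $2Bnq^h\le d$.

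Since $\varphi$ maps each $\F_{q^j}$ into itself, $\Tr_jf=0$ for all $j\le M$. Also $\pair fP=(\Tr_mf_0)(\beta)\ne0$ and $\pair f{P'}=0$. So $\chi_{cf}$ has the required properties for a suitable $c\in\F_q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
Put $K=(d/V)^{1/10}$ and $M=\lfloor\log_q(KV\log_qd)\rfloor$. Then $n/2\le M\le D$, $q^M/M\asymp KV$ and $q^{M-D}\asymp KV/d$. Let
\[
\Delta=\frac{V^{1-\sigma}}{(\log V)^\sigma},\qquad c=\frac{\sigma-1/2}{10},\qquad\delta_0=\Bigl(\frac Vd\Bigr)^c\Delta .
\]
We have $v_M\sqrt V\ll K^{1/2-\sigma}\Delta=\delta_0$, and $v_M^2+1/d\ll\delta_0$. Take $G$ from Proposition \ref{sep}. With $M+G$ in place of $M$, the right side of \eqref{head} is
\[
\ll(KV/d)^{1/6}K^{1-\sigma}\Delta\le(V/d)^{1/15}\Delta\le\delta_0 .
\]

Let $C_2$ be a large constant, and let $\mathcal E$ be the set of $\chi\in\cX_d$ with $Z_M(\chi)\in E^{C_2\delta_0}$. By \eqref{head} and Lemma \ref{tail},
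\[
\Prob(\mathcal E)\ge\mu_\sigma(E)-4e^{-4V}.
\]
The same two estimates show that, outside an event of probability at most $4e^{-4V}$,
\begin{equation}\label{mid}
\sum_{M<\deg P\le M+G}\chi(P)|P|^{-\sigma}\ll\delta_0 .
\end{equation}

Let $\mathcal H$ be the subgroup of characters equal to $1$ at all primes of degree at most $M$. The set $\mathcal E$ is a union of cosets of $\mathcal H$. Let $P\ne P'$ have degrees in $(M+G,Bn]$. By Proposition \ref{sep}, $\chi\mapsto\chi(P)\overline{\chi(P')}$ is a non-trivial character of $\mathcal H$, so it has mean zero on every coset. Hence
\[
\Bigl|\sum_{M+G<\deg P\le Bn}\chi(P)|P|^{-\sigma}\Bigr|^2
\]
has mean at most $v_M^2$ on every coset. The sum is therefore at most $2v_M\ll\delta_0$ in absolute value for at least half of the characters in $\mathcal E$.

From these characters remove $\chi_0$ and those for which \eqref{mid} fails. By Lemma \ref{weil}, the remaining ones satisfy $\log L(\sigma,\chi)\in E^{C\delta_0}$ for a suitable $C$. Their proportion is at least
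\[
\tfrac12\mu_\sigma(E)-6e^{-4V}-q^{-d}\ge\tfrac12\mu_\sigma(E)-e^{-V}.\qedhere
\]
\end{proof}

\section{Extreme values in every direction}

In this section $\sigma=1$.

\begin{proof}[Proof of Corollary \ref{c1}]
Let $E(\tau,\theta)=\{w:\operatorname{Re}w>\log(\kappa\tau),\ |\operatorname{Im}w|>\theta\}$. If $\delta\le\epsilon/(3D)$ and $1\le\tau\le D$, then
\[
E(\tau+\epsilon,\theta+\epsilon/\tau)^\delta\subset E(\tau,\theta),\qquad
E(\tau,\theta)^\delta\subset E(\tau-\epsilon,\theta-\epsilon/\tau).
\]
So Theorem \ref{t1} gives $\Phi^--e^{-W}\le\Phi_d(\tau,\theta)\le\Phi^++e^{-W}$. Under the hypothesis of (i) we have $e^{-W}\le\Phi^-/2$, and (i) follows.

For (ii), apply Theorem \ref{t2} with $V=2c(\epsilon)d$. We choose $c(\epsilon)$ so small that $V\le d/2$ and $\delta\le\epsilon/(3D)$. Then $e^{-V}\le\Phi^-/6$, and (ii) follows.

Finally, apply Lemma \ref{ball} with $z(P)=1$ and with $M$ equal to $\lceil\tau\rceil$ plus a large constant. By Mertens' formula,
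\[
\Prob\bigl(|L(1,X)|>\kappa(\tau+1)\bigr)\ge\exp(-O(q^\tau/\tau)).
\]
This gives the two stated ranges of $\tau$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c2}]
We may assume that $\epsilon<1$. Let $M=\lfloor D\rfloor-A_1$, where $A_1$ is a large integer depending on $\epsilon$. Let $E$ be the closed disc with centre $Z_M(z)$ and radius $C/M$, with $C$ as in Lemma \ref{ball}. Since $q^M/M\ll q^{-A_1}d$, that lemma gives $\mu_1(E)\ge e^{-\epsilon d/4}$.

Apply Theorem \ref{t2} with $V=d/2$, so that $\delta\ll1/\log d$. It shows that at least $\frac14q^de^{-\epsilon d/4}\ge q^{(1-\epsilon)d}$ characters satisfy
\[
\log L(1,\chi)=Z_M(z)+O(1/\log d).
\]
The primes with $M<\deg P\le D$ change $Z_M(z)$ by $O(A_1/\log d)$. Exponentiating completes the proof.
\end{proof}

\end{document}
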